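# The Minimax Regret of Two Part Codes for Non-exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(1)$, the least worst case regret of two part codes for a $K$ dimensional parametric family, exponential or not. The code of Miyamoto, Barron and Takeuchi exceeds the stochastic complexity by $\frac K2\log(\pi e/2)$. We show that for continuous data the optimal excess is exactly $\log\Gamma(K/2+1)+\frac K2\log(2e/K)$, which is about $\frac12\log(\pi K)$. For discrete data, and whenever the model description length is multiplied by a factor $\alpha>1$, the optimum is instead given by a weighted covering of $\mathbb R^K$ by balls, and the constant is strictly larger for $K\ge2$. The lower bounds allow arbitrary densities in the codebook. The upper bounds hold for all strings under one first order integrability condition. For mixture families we treat the whole simplex, and find the exact cost of keeping the codebook inside the family.

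## I. Introduction

We study two part codes for a string $x^n$ and a family $\mathcal M=\{p_\theta:\theta\in\Theta\subset\mathbb R^K\}$. Such a code names a density $q$ from a countable codebook and then spends $-\log q(x^n)$ nats on the data. The density giving the shortest total is the minimum description length (MDL) estimate [15]. The regret is the excess of this total over $-\log\max_\theta p_\theta(x^n)$.

Among all codes, normalized maximum likelihood minimizes the worst case regret [19]. Under regularity conditions its regret is [16], [20]
$$\frac K2\log\frac n{2\pi}+\log V+o(1),\qquad V=\int_\Theta\sqrt{\det J(\theta)}\,d\theta,\tag{1}$$
where $J$ is the Fisher information. Two part codes remain important because their regret bounds the risk of the MDL estimator, once the description length of $q$ is multiplied by some $\alpha>1$ [3], [9].

Grünwald [9, Ch. 10], building on Barron [2], quantized exponential families by rectangles. Miyamoto, Barron and Takeuchi [13] extended the bound to non-exponential families by adding densities from a fiber bundle of local exponential families [1]. With the best side length, their Theorem 3 gives the regret
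$$\alpha\Big(\frac K2\log\frac n{2\pi\alpha}+\log V+\log\kappa\Big)+o(1)\tag{2}$$
with $\kappa=(\pi e/2)^{K/2}$. It assumes three derivatives and conditions on the empirical Fisher information that are uniform over strings. Strings with a boundary maximum likelihood estimate need a further assumption, and no converse is given.

We find the optimal $\kappa$. For continuous data and $\alpha=1$ it is
$$\beta_K=\Gamma(K/2+1)\,(2e/K)^{K/2},\qquad \log\beta_K=\tfrac12\log(\pi K)+O(1/K).\tag{3}$$
The excess over (1), in nats, compares as follows.

| $K$ | 1 | 2 | 10 | 100 |
|---|---|---|---|---|
| Bound of [13] | 0.73 | 1.45 | 7.26 | 72.6 |
| Optimum, $\log\beta_K$ | 0.73 | 1 | 1.74 | 2.88 |

For discrete data, or for $\alpha>1$, the optimal $\kappa$ is a covering constant $\gamma_K$ defined below.

The value $\beta_K$ is what one would obtain if balls could tile $\mathbb R^K$. They cannot for $K\ge2$, so better cell shapes alone do not reach it. We use codewords supported on small subsets of the sample space. The fine detail of the data then decides which codewords are available, and this removes the loss from overlapping cells.

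Several ideas come from earlier work. Wallace and Freeman [22] used efficient lattices for the average length of two part codes, where a term $\frac12\log(\pi K)$ also appears for large $K$. Makalic and Schmidt [12] relate that average criterion to worst case criteria. Takeuchi and Barron [20] attain (1) by Bayes mixtures over an enlarged family, discuss tilting by the score, treat the whole simplex of mixture weights, and show that Bayes mixtures generally have to leave the family. Our use of the data as a source of randomness resembles bits-back coding [10], and is carried out with Rödl's nibble [17], [8], [11]. Our chaining argument is in the tradition of [14], [5].

## II. Two Part Codes and MDL Estimators

Densities are taken with respect to a $\sigma$-finite measure $\mu$ on $\mathcal X$, and $\|\cdot\|$ is the $L^2(\mu)$ norm. We write $f(x^n)=\prod_if(x_i)$ and $\hat p(x^n)=\max_\theta p_\theta(x^n)$.

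A two part code consists of countably many densities $q_j$, not necessarily in $\mathcal M$, and lengths with $\sum_je^{-L_j}\le1$. For fixed $\alpha\ge1$, the minimax regret is
$$R_n(\alpha)=\inf_{(q_j,L_j)}\ \sup_{x^n:\hat p(x^n)>0}\ \inf_j\Big(\log\frac{\hat p(x^n)}{q_j(x^n)}+\alpha L_j\Big).$$
In the codes we construct, the inner infimum is attained.

Let $\Theta$ be convex and compact with non-empty interior. Put $s_\theta=\sqrt{p_\theta}$ and
$$m_\theta(x)=\sup_{\theta'\ne\theta}\frac{|s_{\theta'}(x)-s_\theta(x)|}{|\theta'-\theta|},\qquad M(\theta)=\|m_\theta\|.$$

**Assumption 1.** $p_\theta(x)$ is continuous in $\theta$, and $\int_\Theta M(\theta)^Kd\theta<\infty$.

Call an interior point $\theta$ *regular* if $M(\theta)<\infty$, it is a Lebesgue point of $M^K$, and the gradient $\dot s_\theta(x)$ exists for almost every $x$. By Stepanov's theorem [7, 3.1.9] and Fubini's theorem, almost every point is regular. At such a point, dominated convergence gives
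$$\Big\|\sup_{|h|\le\delta}|s_{\theta+h}-s_\theta-h\cdot\dot s_\theta|\Big\|=o(\delta).\tag{4}$$
Also $\dot s_\theta=0$ where $s_\theta=0$. The score $S_\theta=2\dot s_\theta/s_\theta$ has mean zero, and its covariance is $J(\theta)$. Since $\operatorname{tr}J\le4M^2$, the integral $V$ is finite.

**Assumption 2.** $V>0$, and the map from $\theta$ to the distribution $p_\theta$ is one-to-one on a subset of $\Theta$ of full measure.

*Remark.* Assumption 1 holds if $\sqrt{p_\theta(x)}$ is Lipschitz in $\theta$ with a square integrable Lipschitz constant. This includes exponential families on compact sets interior to the natural parameter space, the Cauchy and Laplace location families, and mixture families. For $K=1$ it holds, after reparametrization, whenever $s_\theta(x)$ is absolutely continuous in $\theta$ and $V<\infty$. Indeed, the parameter $\int(1+\sqrt J)\,d\theta$ makes $J\le1$, and the Hardy–Littlewood maximal inequality then gives $\int M^2<\infty$.

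For bounded $D\subset\mathbb R^K$, let $\Phi(D)$ be the infimum of $\sum_je^{r_j^2/2}$ over finite coverings of $D$ by closed balls of radii $r_j$. Define
$$\gamma_K=(2\pi)^{K/2}\inf_{T>0}T^{-K}\Phi([0,T]^K).\tag{5}$$

**Theorem 1.** *Under Assumptions 1 and 2, $R_n(\alpha)$ equals (2), where*

1. *$\kappa=\beta_K$ if $\alpha=1$ and $\mu$ is non-atomic;*
2. *$\kappa=\gamma_K$ if $\alpha>1$, or if $\mathcal X$ is countable.*

*For $\alpha=1$ and arbitrary $\mu$, $R_n(1)$ lies between these two expressions. The upper bounds do not require the one-to-one property.*

**Proposition 1.** *Let $\vartheta_K$ be the least density of a covering of $\mathbb R^K$ by equal balls. Then $\beta_K\le\gamma_K\le\vartheta_K\beta_K$. In particular $\gamma_1=\beta_1=\sqrt{\pi e/2}$. For $K\ge2$,*
$$\beta_K<\gamma_K<(\pi e/2)^{K/2}.$$

Thus the bound of [13] is optimal for $K=1$ and for no other $K$. Rogers' bound $\vartheta_K=O(K\log K)$ [18] gives $\log\gamma_K\le\frac32\log K+\log\log K+O(1)$.

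Let $\bar d_\lambda$ be the Rényi divergence of order $\lambda\in(0,1-1/\alpha]$, and let $\ddot p$ be the MDL estimate. The Barron–Cover theorem, in the form of [13, Theorem 1], bounds $n\,\mathrm E\,\bar d_\lambda(p^*\|\ddot p)$ by the redundancy of the code. For $p^*\in\mathcal M$ this is at most the worst case regret.

**Corollary 1.** *For $\alpha>1$ there are two part codes for which $n\sup_{p^*\in\mathcal M}\mathrm E\,\bar d_\lambda(p^*\|\ddot p)$ is at most (2) with $\kappa=\gamma_K$.*

This is the best bound obtainable from worst case regret. Other methods can give risk bounds of smaller order [4].

## III. Construction of the Codes

### A. Covers

Let $Q$ range over the finitely supported probability measures on $\mathcal X$, and let $Q\log f$ be the mean of $\log f$. A finite family of integrable functions $f_j\ge0$ with multiplicities $\lambda_j>0$ is a *fractional cover* of a class $\mathcal G$ if
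$$\sum_j\lambda_j\mathbf 1\{Q\log f_j\ge Q\log g\}\ge1\quad\text{for all }Q\text{ and all }g\in\mathcal G.$$
It is a *cover* if every $\lambda_j=1$. Its *cost* is $\sum_j\lambda_j(\int f_j)^t$.

Let $\mathcal C_t(\mathcal G)$ and $\mathcal C_t^*(\mathcal G)$ be the infimal costs of covers and of fractional covers. Both are subadditive. We identify $B\subset\Theta$ with $\{p_\theta:\theta\in B\}$.

Given a cover of $\Theta$ of cost $C$ at $t=n/\alpha$, put $q_j=f_j/\int f_j$ and $L_j=\log C-t\log\int f_j$. (Any $f_j$ of integral zero is first increased slightly.) Taking $Q$ to be the empirical measure gives
$$R_n(\alpha)\le\alpha\log\mathcal C_{n/\alpha}(\Theta).\tag{6}$$

If every $g\in\mathcal G$ is bounded by a weighted geometric mean of the $f_j$, then the $f_j$ cover $\mathcal G$. Similarly, suppose every $g\in\mathcal G$ satisfies $g\le g_1^{1-\eta}g_2^\eta$ with $g_i\in\mathcal G_i$. Multiplying $g_1$ by $e^{\sqrt\eta/((1-\eta)t)}$ and $g_2$ by $e^{-1/(t\sqrt\eta)}$ leaves the product unchanged. Hence
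$$\mathcal C_t(\mathcal G)\le e^{\sqrt\eta/(1-\eta)}\mathcal C_t(\mathcal G_1)+e^{-1/\sqrt\eta}\,\mathcal C_t(\mathcal G_2),\tag{7}$$
and the same holds for $\mathcal C_t^*$.

Define $\Phi^*(D)$ like $\Phi(D)$, with cost $\sum_j\lambda_je^{r_j^2/2}$ and total multiplicity at least one at each point of $D$. A ball $B_r$ of radius $r$ satisfies
$$e^{r^2/2}\ge(2\pi)^{-K/2}\beta_K\operatorname{vol}B_r,\tag{8}$$
with equality only at $r=\sqrt K$. For compact convex $D$,
$$\limsup_{T\to\infty}\frac{\Phi(TD)}{T^K}\le\frac{\gamma_K\operatorname{vol}D}{(2\pi)^{K/2}},\qquad\limsup_{T\to\infty}\frac{\Phi^*(TD)}{T^K}\le\frac{\beta_K\operatorname{vol}D}{(2\pi)^{K/2}}.\tag{9}$$
For the first bound, cover $TD$ by cubes of a fixed side. For the second, use balls of radius $\sqrt K$ centered on a fine grid, with equal multiplicities.

### B. Local exponential families

A *bracket of size $\epsilon$* is a set $\{g:l\le g\le u\}$, where $l,u\ge0$ are measurable and $\|\sqrt u-\sqrt l\|\le\epsilon$. Let $\nu(d\theta)=(1+M^K)d\theta$ on $\Theta$, and let $F^r$ be the closed $r$-neighborhood of $F$. The following lemmas are proved in Section V.

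**Lemma 1.** *Let $t\ge2$ and $|\int g-1|\le1/t$ for all $g\in\mathcal G$. Suppose that for each $k\ge0$, $\mathcal G$ is contained in at most $A^k$ brackets of size $2^{-k}t^{-1/2}$. Then $\mathcal C_t(\mathcal G)\le C(A)$, a constant depending only on $A$.*

**Lemma 2.** *There is a constant $C$ such that:*

*(a) every closed ball $B\subset\Theta$ is contained in at most $1+C\epsilon^{-K}\nu(B)$ brackets of size $\epsilon$;*

*(b) for large $t$ and all $F\subset\Theta$, $\mathcal C_t(F)\le Ct^{K/2}\nu(F^{1/\sqrt t})$.*

**Lemma 3.** *Let $\theta$ be regular, and let $B_t$ be axis parallel cubes of side $T/\sqrt t$ containing $\theta$. Then*
$$\limsup_{t\to\infty}\mathcal C_t(B_t)\le\Phi\big(TJ(\theta)^{1/2}[0,1]^K\big)+C_K(1+TM(\theta))^{K-1}.$$
*The same holds with $\mathcal C_t^*$ and $\Phi^*$.*

**Proposition 2.** *Under Assumption 1, as $t\to\infty$,*
$$\mathcal C_t(\Theta)\le(\gamma_KV+o(1))(t/2\pi)^{K/2},\qquad\mathcal C_t^*(\Theta)\le(\beta_KV+o(1))(t/2\pi)^{K/2}.$$

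*Proof.* Partition $\mathbb R^K$ into cubes of side $T/\sqrt t$, and let $B_t(\theta)$ be the one containing $\theta$. By subadditivity,
$$t^{-K/2}\mathcal C_t(\Theta)\le T^{-K}\int\mathcal C_t(B_t(\theta)\cap\Theta)\,d\theta.$$
By Lemma 2(b), the integrand is at most a constant times an average of $(1+M^K)\mathbf 1_\Theta$ over a shrinking ball about $\theta$. These averages converge in $L^1$. So Fatou's lemma bounds the limit superior by $T^{-K}$ times the integral over $\Theta$ of the bound in Lemma 3.

Now let $T\to\infty$. The resulting integrands are dominated by $C(1+M)^K$, so (9) gives the claim. The proof for $\mathcal C_t^*$ is identical. ∎

With (6), this proves the upper bound with $\kappa=\gamma_K$ in all cases.

### C. Continuous data

For continuous data, a fractional cover can be turned into a code with no loss. We use a weighted form of the Frankl–Rödl–Pippenger theorem (cf. [11]), proved in Section V for completeness.

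**Lemma 4.** *For every $r$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let a finite hypergraph, with repeated edges allowed, have edges of size at most $r$ and weights $x_e\ge0$. Suppose*
$$\sum_{e\ni v}x_e\ge1\quad\text{for all }v,\qquad\sum_{e\ni u,v}x_e\le\delta\quad\text{for all }u\ne v.$$
*Then there is a random set of edges which includes each $e$ with probability at most $(1+\epsilon)x_e$, and leaves each vertex uncovered with probability at most $\epsilon$.*

**Proposition 3.** *If $\mu$ is non-atomic, then $R_n(1)\le\log\mathcal C_n^*(\Theta)$ for every $n$.*

*Proof.* Fix $n$ and a fractional cover $(\lambda_j,f_j)$. We seek countably many functions $f$ such that each $x^n$ has $f(x^n)\ge\hat p(x^n)$ for one of them, and whose total cost $\sum(\int f)^n$ is nearly $\sum_j\lambda_j(\int f_j)^n$. Normalizing as in (6) then gives the code.

*Step 1: small sets are cheap.* The envelope $U=\max_\theta p_\theta$ is integrable by Assumption 1, so $\omega=U\mu$ is finite and non-atomic. Any measurable $E\subset\mathcal X^n$ lies in countably many rectangles, with sides of positive measure, whose total measure is arbitrarily close to $\omega^n(E)$.

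Consider a rectangle with side measures $a_1,\dots,a_n$, and put $a=\min_ia_i$. Cut side $i$ into at most $2a_i/a$ parts of measure at most $a$. For each product of parts, take $U$ restricted to the union of its $n$ sides. This function dominates $\hat p$ on that product and costs at most $(na)^n$. Hence $E$ can be handled at a cost arbitrarily close to, or below, $(2n)^n\omega^n(E)$.

*Step 2: a hypergraph.* The symmetric sets $A_j=\{x^n:f_j(x^n)\ge\hat p(x^n)\}$ satisfy $\sum_j\lambda_j\mathbf 1_{A_j}\ge1$. Choose a finite partition of $\mathcal X$ into cells, and symmetric unions $A_j'$ of products of cells, such that $E_0=\bigcup_j(A_j\triangle A_j')$ has $\omega^n(E_0)\le\epsilon$. By Lyapunov's convexity theorem, split each cell into $N$ pieces, each carrying a fraction $1/N$ of the cell's mass under $\omega$ and under every $f_j\mu$.

A *vertex* $v$ is a set of $n$ distinct pieces. Let $X_v$ consist of the strings with one coordinate in each of them. Keep only the vertices with
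$$\sum_j\lambda_j\mathbf 1\{X_v\subset A_j'\}\ge1.$$
The other vertices have $X_v\subset E_0$.

Fix an integer $b>n$. A *block* $H$ is a choice of $b$ pieces from each cell. The edge $(j,H)$ consists of the vertices $v\subset H$ with $X_v\subset A_j'$. Give it the weight
$$x_{j,H}=\lambda_j\Big(\frac N{b-n}\Big)^n\Big/\#\{\text{blocks}\}.$$
A uniformly random block contains $n$ given pieces with probability at least $((b-n)/N)^n$. It contains $n+1$ given pieces with probability at most $(b/N)^{n+1}$. So every vertex has total weight at least one, and every pair has total weight $O(1/N)$. The edge sizes are bounded independently of $N$. Thus Lemma 4 applies for large $N$.

*Step 3: the code.* For each selected edge $(j,H)$, take $f_j$ restricted to the union of the pieces of $H$. It costs $(b/N)^n(\int f_j)^n$, and dominates $\hat p$ on $X_v\setminus E_0$ for every $v$ in the edge. The expected total cost is at most
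$$(1+\epsilon)\Big(\frac b{b-n}\Big)^n\sum_j\lambda_j\Big(\int f_j\Big)^n.$$
The remaining strings lie in $E_0$, have two coordinates in one piece, or belong to an uncovered vertex. Their expected measure is at most $\epsilon+(n^2/N+\epsilon)\,\omega(\mathcal X)^n$, and Step 1 handles them. Take $b$ large, $\epsilon$ small, and then $N$ large. Some realization has total cost at most the expectation, which completes the proof. ∎

Propositions 2 and 3 give the upper bound in part 1 of Theorem 1.

## IV. Lower Bounds

Write $D_T=[-T,T]^K$. Let $p$ be a density and let $W:\mathcal X\to\mathbb R^K$ be bounded, with $\mathrm E_pW=0$ and $\mathrm E_pWW^\top=I$. Put $Z=n^{-1/2}\sum_iW(X_i)$. Let $P_y$ be the law of $n$ independent draws from $(1+y\cdot W/\sqrt n)p$. Since $\mathrm E_0(dP_y/dP_0)^2\le e^{|y|^2}$,
$$P_y(A)\le e^{|y|^2/2}P_0(A)^{1/2}.\tag{10}$$
The following local bound is proved in Section V.

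**Lemma 5.** *For each $n$, let countably many densities $q_j$ and weights $w_j>0$ be given. Put*
$$A_j=\{w_j^\alpha q_j(X^n)\ge p(X^n)e^{|Z|^2/2}\},\qquad u_n(y)=1-P_y\Big(\bigcup_jA_j\Big).$$
*For each $\epsilon>0$ there is $C_\epsilon$, depending only on $K,\alpha,\epsilon$, such that for all $T$,*
$$\liminf_n\Big[(1+\epsilon)\sum_jw_j+C_\epsilon\int_{D_{T+\sqrt\alpha}}u_n(y)\,dy\Big]\ge\frac{\kappa\,(2T)^K}{(2\pi\alpha)^{K/2}}.\tag{11}$$
*Here we may take $\kappa=\beta_K$ if $\alpha=1$. We may take $\kappa=\gamma_K$ if $\alpha>1$, or if $\mathcal X$ is countable and $W$ is supported on a finite subset of $\{p>0\}$.*

*Proof of the lower bounds in Theorem 1.* Take codes with worst case regret less than $R=R(n)$, and put $w_j=e^{R/\alpha-L_j}$. Say that $j$ *covers* $x^n$ if $w_j^\alpha q_j(x^n)\ge\hat p(x^n)$. Every string is covered, and $\sum_jw_j\le e^{R/\alpha}$. Pass to a subsequence along which $n^{-K/2}\sum_jw_j$ tends to a finite limit $\ell$. It suffices to show $\ell\ge\kappa V(2\pi\alpha)^{-K/2}$.

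*Step 1: one parameter point.* Let $\theta$ be regular with $J=J(\theta)$ positive definite, and put $\theta_y=\theta+J^{-1/2}y/\sqrt n$. For any index sets $\mathcal N_n$, let $v_n(y)$ be the probability under $p_{\theta_y}$ that no $j\in\mathcal N_n$ covers $X^n$. We claim that
$$\liminf_n\Big[(1+\epsilon)^2\sum_{j\in\mathcal N_n}w_j+C_\epsilon\int_{D_{T+\sqrt\alpha}}v_n(y)\,dy\Big]\ge\frac{\kappa\,(2T)^K}{(2\pi\alpha)^{K/2}}.\tag{12}$$

Put $p=p_\theta$, $W_0=J^{-1/2}S_\theta$ and $Z_0=n^{-1/2}\sum_iW_0(X_i)$. By (4) and local asymptotic normality [21, Theorem 7.2],
$$\log(p_{\theta_y}/p)(X^n)=y\cdot Z_0-|y|^2/2+o_P(1).$$
Maximizing over large, fine, finite sets of $y$ gives $\log(\hat p/p)(X^n)\ge|Z_0|^2/2-o_P(1)$.

Given $\delta>0$, choose $W$ as in Lemma 5, sufficiently close to $W_0$ in $L^2(p)$. This is done by truncating, centering and standardizing, within a finite set if $\mathcal X$ is countable. For large $n$ and all $y\in D_{T+\sqrt\alpha}$, two facts hold:

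- The total variation distance between $P_y$ and $p_{\theta_y}^n$ is at most $\delta$. Indeed, by (4) the square roots of their one-letter densities are at distance at most $(|y|\,\|W-W_0\|_{L^2(p)}+o(1))/\sqrt n$.
- By (10), $P_y\{(1+\epsilon)\hat p(X^n)<p(X^n)e^{|Z|^2/2}\}\le\delta$.

So the weights $(1+\epsilon)w_j$, $j\in\mathcal N_n$, have $u_n\le v_n+2\delta$. Apply Lemma 5 and let $\delta\to0$ to obtain (12).

*Step 2: locating the codewords.* By the theorems of Lusin and Egorov, there is a compact set $F$ of regular points, with $\int_F\sqrt{\det J}$ arbitrarily close to $V$, on which $p_\theta$ is one-to-one, $J$ is positive definite, $\dot s_\theta$ is continuous in $L^2$, and (4) is uniform.

The quotients $(p_\theta-p_{\theta'})/|\theta-\theta'|$, for distinct $\theta,\theta'\in F$, have compact closure in $L^1$. This closure avoids zero, because the limit points as $\theta-\theta'\to0$ are $2s_\theta\,v\cdot\dot s_\theta$ with $|v|=1$. The signs of the functions in a finite net therefore give a bounded $\phi:\mathcal X\to\mathbb R^d$ with
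$$|\mathrm E_\theta\phi-\mathrm E_{\theta'}\phi|\ge c|\theta-\theta'|\quad\text{on }F.$$
Extend the inverse of $\theta\mapsto\mathrm E_\theta\phi$ to a Lipschitz map $\Psi:\mathbb R^d\to\mathbb R^K$. Define
$$\theta_j=\Psi(\mathrm E_{q_j}\phi),\qquad\tilde\theta=\Psi\Big(\frac1n\sum_i\phi(X_i)\Big).$$
By Hoeffding's inequality, for every density $q$,
$$q^n\{\sqrt n\,|\tilde\theta-\Psi(\mathrm E_q\phi)|\ge u\}\le Ce^{-cu^2}.\tag{13}$$

For $\theta\in F$ and $\rho\ge1$, let $\chi_n(\theta)$ be the probability under $p_\theta$ that some $j$ with $\sqrt n|\theta_j-\theta|\ge2\rho$ covers $X^n$. Put $\chi_n=1$ outside $F$. For such a $j$, a change of measure and (13) give
$$p_\theta^n\{j\text{ covers }X^n,\ \sqrt n|\tilde\theta-\theta|\le\rho\}\le Cw_j^\alpha e^{-cn|\theta_j-\theta|^2/4}.$$
The left side is at most one, so it is also bounded by the $1/\alpha$ power of the right side. Sum over $j$, integrate over $\theta$, and use (13) for $p_\theta$. Since $\sum_jw_j=O(n^{K/2})$, we obtain
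$$\int_F\chi_n\,d\theta\le\delta(\rho),$$
where $\delta(\rho)$ does not depend on $n$ and tends to zero as $\rho\to\infty$.

*Step 3: integration.* For $\theta\in F$, take
$$\mathcal N_n(\theta)=\{j:\sqrt n\,J(\theta)^{1/2}(\theta_j-\theta)\in D_{T+C\rho}\}.$$
For a suitable $C$ depending on $F$ and $\alpha$, we have $v_n(y)\le\chi_n(\theta_y)$ on $D_{T+\sqrt\alpha}$. Uniform continuity of $J$ on $F$ gives, uniformly in $j$,
$$\int_F\mathbf 1\{j\in\mathcal N_n(\theta)\}\sqrt{\det J}\,d\theta\le(1+o(1))(2T+2C\rho)^Kn^{-K/2}.$$
Substituting $h=J(\theta)^{-1/2}y$ gives, for $T\ge1$,
$$\int_F\sqrt{\det J}\int_{D_{T+\sqrt\alpha}}\chi_n(\theta_y)\,dy\,d\theta\le C\int_{|h|\le CT}\int_F\chi_n(\theta+h/\sqrt n)\,d\theta\,dh\le C'T^K(\delta(\rho)+o(1)).$$
The last step uses $\operatorname{vol}((F+h/\sqrt n)\setminus F)\to0$. Integrating (12) by Fatou's lemma, we get
$$(1+\epsilon)^2(2T+2C\rho)^K\ell+C_\epsilon C'T^K\delta(\rho)\ge\frac{\kappa\,(2T)^K}{(2\pi\alpha)^{K/2}}\int_F\sqrt{\det J}\,d\theta.$$
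Divide by $(2T)^K$. Let $T\to\infty$, then $\rho\to\infty$, then $\epsilon\to0$, and finally enlarge $F$. ∎

## V. Proofs of Proposition 1 and the Lemmas

*Proof of Proposition 1.* Inequality (8) gives $\gamma_K\ge\beta_K$. Balls of radius $\sqrt K$ give $\gamma_K\le\vartheta_K\beta_K$.

A product of balls of radii $r$ and $r'$ lies in a ball of radius $\sqrt{r^2+r'^2}$. By (9), the infimum in (5) is a limit as $T\to\infty$. Hence $\gamma_{K+K'}\le\gamma_K\gamma_{K'}$. The hexagonal covering gives $\gamma_2\le2\pi e/\sqrt{27}<\gamma_1^2$, so $\gamma_K<\gamma_1^K$ for $K\ge2$.

Suppose $\gamma_K=\beta_K$, and take asymptotically optimal coverings of $[0,T]^K$. By (8) their total volume is $(1+o(1))T^K$. For fixed small $\delta$, the balls with $|r_j-\sqrt K|>\delta$ have total volume $o(T^K)$.

Among the other balls, choose a maximal family whose centers are at least $2(\sqrt K-2\delta)$ apart. Each unchosen ball shares a ball of radius $\delta$ with a chosen one. The total overlap is $o(T^K)$, so only $o(T^K)$ balls are unchosen. Shrinking the chosen balls to radius $\sqrt K-2\delta$ gives packings whose density tends to one as $\delta\to0$. This is impossible for $K\ge2$. ∎

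*Proof of Lemma 1.* For $g\in\mathcal G$, let $v_k$ be the upper end of a level $k$ bracket containing $g$. The function $u=v_0$ is common to all $g$. Put
$$u_k=\max\{u/4,\min(v_0,\dots,v_k)\},\qquad Y_k=\log(u_{k-1}/u_k)\ge0,\qquad\pi=u\Big/\!\int u,$$
with $Y_k=0$ where $u=0$. There are at most $A^{k^2}$ possible functions $Y_k$. Since $u_k\ge u/4$,
$$\sqrt u\,Y_k\le4(\sqrt{u_{k-1}}-\sqrt{u_k})\le4(\sqrt{v_{k-1}}-\sqrt g).$$
Thus $\mathrm E_\pi Y_k^2\le128\cdot4^{-k}/t$. As $e^{-y}\le1-y+y^2/2$ for $y\ge0$, the function
$$f_k=\pi\exp\{-2^k(Y_k-\mathrm E_\pi Y_k)\}$$
has integral at most $e^{64/t}$.

Choose $N$ so large that every $v_N$ has integral at most $1+2/t$. Then
$$\int u_N\le\int v_N+\int_{g<u/4}\frac u4\le\int v_N+\|\sqrt u-\sqrt g\|^2\le e^{3/t}.$$
By Jensen's inequality,
$$\pi^{2^{-N}}\prod_{k=1}^Nf_k^{2^{-k}}=\frac{u_N}{\int u}\exp\Big(\sum_k\mathrm E_\pi Y_k\Big)\ge\frac{u_N}{\int u_N}\ge e^{-3/t}g.$$
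Put $a=\log(2A)$. Multiply $\pi$ by $e^{(3+6a)/t}$ and each $f_k$ by $e^{(3+6a-k^2a)/t}$. Since $\sum_kk^22^{-k}=6$, the geometric mean now dominates $g$. These functions form a cover of cost at most $e^{3+6a}(1+e^{64}\sum_k2^{-k^2})$. ∎

*Proof of Lemma 2.* Call a compact convex $B\subset\Theta$ *$c$-fat* if $\operatorname{vol}B\ge c(\operatorname{diam}B)^K>0$. Such a set lies in one bracket of size
$$2\operatorname{diam}(B)\inf_BM\le2(\nu(B)/c)^{1/K}.\tag{14}$$
Let $0<v\le\nu(B)$. About each point of $B$, choose a ball of radius $r\le\operatorname{diam}B$ whose intersection with $B$ has $\nu$-measure $v$. By convexity this intersection has volume at least $cr^K$. So it is $2^{-K}c$-fat, and $r\le r_v:=(v/c)^{1/K}$.

Besicovitch's covering theorem gives a subcover with overlap at most a constant $N_K$. Hence any $F\subset B$ is covered by at most $N_K\nu(B\cap F^{r_v})/v$ of these sets. Together with (14), this proves (a).

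For (b), let $\Theta$ be $c$-fat, and apply the construction to $\Theta$ with $v=c(8\sqrt t)^{-K}$. Apply it again inside each resulting set, with measure $2^{-kK}v$. By (14), each such set satisfies the hypothesis of Lemma 1 with $A=2^KN_K$. Subadditivity gives (b). ∎

*Proof of Lemma 3.* Drop the subscript $\theta$. For $|h|\le T\sqrt K$, write $p_h$ and $s_h$ for the values at $\theta+h/\sqrt t$, and put $y=J^{1/2}h$. Write $S=J^{1/2}W$, where $\mathrm E_pW=0$ and $\mathrm E_pWW^\top\le I$.

Fix $0<\eta<1/2$, and set
$$\Delta=\sup_h|s_h-s|,\qquad\mathcal X_t=\{s>0,\ \Delta\le\eta s,\ |W|\le\eta\sqrt t\}.$$
Let $\bar p=p$ on $\mathcal X_t$ and $\bar p=2(s+\Delta)^2$ elsewhere. Let $\bar W=W\mathbf 1_{\mathcal X_t}$.

The function $t\bar p\,\mathbf 1_{\mathcal X_t^c}$ is dominated by $C(m+|W|s)^2$. It tends to zero almost everywhere, since $\dot s=0$ where $s=0$. Using also the Cauchy–Schwarz inequality, we obtain
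$$\int_{\mathcal X_t^c}\bar p=o(1/t),\qquad\int\bar p\,\bar W=o(t^{-1/2}).\tag{15}$$

*The exponential part.* For $c\in\mathbb R^K$ define
$$e_c=\bar p\exp\big(c\cdot\bar W/\sqrt t-|c|^2/(2t)\big).$$
A second order expansion and (15) give $\int e_c\le1+o(1/t)$, uniformly for bounded $c$. For any $Q$, with $z=\sqrt t\,Q\bar W$,
$$t\,Q\log e_c=t\,Q\log\bar p+|z|^2/2-|z-c|^2/2.$$

Let $P$ be a parallelepiped, possibly degenerate, covered by balls with centers $c_j$ and radii $r_j$. The functions $e^{r_j^2/(2t)}e_{c_j}$ satisfy the covering condition for $\{e_c:c\in P\}$ whenever $z\in P$.

If $z\notin P$, let $z_0\in\partial P$ be its nearest point in $P$. Some vertex $c'$ of an integer unit cube containing $z_0$ has $(z-z_0)\cdot(c'-z_0)\ge0$. Then $|z-c'|^2\le|z-z_0|^2+K$. So it suffices to add $e^{K/(2t)}e_{c'}$ for all integer points $c'$ within $\sqrt K$ of $\partial P$. Therefore, uniformly over bounded translations of $P$,
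$$\mathcal C_t(\{e_c:c\in P\})\le\Phi(P)+C_K(1+\operatorname{diam}P)^{K-1}+o(1).\tag{16}$$
The same argument works with multiplicities.

*The remainder.* Put $\ell_h=\log(p_h/e_y)$ on $\mathcal X_t$ and $\ell_h=0$ elsewhere, and let $g_h=\bar pe^{\ell_h/\eta}$. For large $t$ we have $p_h\le e_ye^{\ell_h}$ everywhere. Hence
$$p_h\le\big(e^{C_1\eta/t}e_{y/(1-\eta)}\big)^{1-\eta}g_h^\eta,\tag{17}$$
with $C_1$ independent of $\eta$ and $t$.

On $\mathcal X_t$, both $\ell_h$ and $\log(p_h/p)$ are uniformly bounded. After multiplication by $\sqrt t$, they are dominated by $C(1+|W|+m/s)\in L^2(p)$. They then converge almost everywhere, uniformly in $h$, to $0$ and $y\cdot W$ respectively. Thus $\mathrm E_p\sup_h\ell_h^2=o(1/t)$.

Expanding $\int_{\mathcal X_t}p_h=1+o(1/t)$ to second order gives
$$\mathrm E_p[\log(p_h/p);\mathcal X_t]=-|y|^2/(2t)+o(1/t).$$
By (15), $\mathrm E_p\ell_h=o(1/t)$. Consequently $\int g_h=1+o(1/t)$, uniformly in $h$.

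With constants independent of $t$,
$$|\sqrt{g_h}-\sqrt{g_{h'}}|\le Cs|\ell_h-\ell_{h'}|\le C'|s_h-s_{h'}|+C'|h-h'|(1+|W|)s/\sqrt t.$$
The first inequality puts all the $g_h$ in one bracket of size $o(t^{-1/2})$. Since $\theta$ is a Lebesgue point, the ball of parameters under consideration has $\nu$-measure $O(t^{-K/2})$. The second inequality, Lemma 2(a), and a grid in $h$ therefore give $O(4^{kK})$ brackets of size $2^{-k}t^{-1/2}$, uniformly in $k$ and $t$.

Use the latter bound for large $k$ and the single bracket for the remaining $k$. For large $t$, Lemma 1 applies with $A=2\cdot4^K$. Thus $\mathcal C_t(\{g_h\})\le C(2\cdot4^K)$, which does not depend on $\eta$.

Apply (7) to (17), and use (16) with $P$ a translate of $(1-\eta)^{-1}TJ^{1/2}[0,1]^K$. Let $t\to\infty$ and then $\eta\to0$. Dilating a finite ball covering by $(1-\eta)^{-1}$ changes its cost continuously, so the lemma follows. ∎

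*Proof of Lemma 4.* Split the weight of each edge among its subsets, according to the law that retains $v$ independently with probability $1/\sum_{e\ni v}x_e$. This makes all degrees exactly one and increases no pair weight. Selecting a subset will mean selecting the original edge.

Fix $\sigma>0$ and put $\rho_i=e^{-i\sigma}$. Let $U_i$ be the set of vertices uncovered after $i$ rounds. In the next round, select each $e\subset U_i$ an independent Poisson number of times, with mean $\sigma x_e\rho_i^{1-|e|}$. We claim that, as $\delta\to0$,
$$\Pr\{S\subset U_i\}=\rho_i^{|S|}+o(1)$$
for each fixed $i$, uniformly over hypergraphs and over sets $S$ of a given size.

This is clear for $i=0$. Given $U_i\supset S$, the set $S$ survives the next round with probability $e^{-\Lambda}$, where
$$\Lambda=\sigma\sum_{e\cap S\ne\emptyset}x_e\rho_i^{1-|e|}\mathbf 1\{e\subset U_i\}.$$
Edges meeting $S$ twice have total weight $O(\delta)$. Pairs of edges which both meet $S$ and also intersect outside $S$ have total product weight $O(\delta)$. So, by induction, the first two moments of $\Lambda$ given $S\subset U_i$ tend to $\sigma|S|$ and $(\sigma|S|)^2$. This proves the claim for $i+1$.

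After $I$ rounds, a vertex is uncovered with probability $e^{-I\sigma}+o(1)$. The expected number of selections of $e$ is at most $x_e(\sigma/(1-e^{-\sigma})+o(1))$. Choose $\sigma$ small and then $I$ large. ∎

Two auxiliary lemmas are needed for Lemma 5.

**Lemma 6.** *For each $\epsilon>0$ there is $C_\epsilon$ such that every countable family of balls $B_j$, of radii $r_j$, satisfies*
$$\Phi(D_T)\le(1+\epsilon)\sum_je^{r_j^2/2}+C_\epsilon\operatorname{vol}\Big(D_{T+1}\setminus\bigcup_jB_j\Big).$$

*Proof.* We may assume that the sum, and hence the family, is finite. There is $\delta\in(0,1)$ such that any ball of radius $r+\delta$ has $\Phi$-value at most $(1+\epsilon)e^{r^2/2}$. For large $r$ this follows by covering with unit balls, and for bounded $r$ by continuity.

Enlarge all radii by $\delta$, and take a maximal $2\delta$-separated set among the points of $D_T$ still uncovered. The open $\delta$-balls about these points are disjoint and lie in $D_{T+1}\setminus\bigcup_jB_j$. The $2\delta$-balls about them complete the covering. ∎

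**Lemma 7.** *Let $\pi$ be a probability measure, with $\mathrm E_\pi W=0$, $|W|\le L$ and $|y|\le L$. Couple $X_i\sim\pi$ and $X_i^y\sim(1+y\cdot W/\sqrt n)\pi$ maximally, independently over $i$. Suppose $\xi:\mathcal X\to[-\infty,\infty)$ satisfies $n\mathrm E_\pi\min(\xi^2,1)\le L$. Put $\bar\xi=\xi\mathbf 1\{|\xi|\le1\}$ and $c=\sqrt n\,\mathrm E_\pi W\bar\xi$. Then $|c|\le L^{3/2}$ and, outside an event of probability $O_L(n^{-1/4})$,*
$$\sum_i\xi(X_i^y)=\sum_i\xi(X_i)+c\cdot y+O(n^{-1/8}).$$

*Proof.* The bound on $c$ is the Cauchy–Schwarz inequality. On the event that coordinate $i$ changes, both marginals are dominated by $L^2n^{-1/2}\pi$. So the probability that any changed coordinate has $|\xi|>1$, before or after the change, is $O(n^{-1/2})$. The sum $\sum_i(\bar\xi(X_i^y)-\bar\xi(X_i))$ has mean $c\cdot y$ and variance $O(n^{-1/2})$. Apply Chebyshev's inequality. ∎

In particular, this coupling shifts $Z$ by $(\mathrm E_\pi WW^\top)y+o_P(1)$.

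*Proof of Lemma 5.* Passing to a subsequence, we may assume that $\sum_jw_j$ is bounded. Below, $L$ is a large constant, sent to infinity after $n$.

*Part I ($\kappa=\gamma_K$).* We first discard codewords whose events $A_j$ have a union of small $P_0$-probability. By (10), this changes $u_n$ by a uniformly small amount. Put $c_j=\sqrt n\,\mathrm E_{q_j}W$.

Suppose $\alpha>1$. Markov's inequality gives $P_0(A_j)\le w_j^\alpha$, and also
$$P_0(A_j)\le w_j\Big(\int q_j^{1/\alpha}p^{1-1/\alpha}\Big)^n\le w_j\exp\big(-c_\alpha n\|\sqrt{q_j}-\sqrt p\|^2\big)$$
for some $c_\alpha>0$. So we may discard all $j$ with $w_j<1/L$ or $n\|\sqrt{q_j}-\sqrt p\|^2>L$. A bounded number remain. For $\xi=\log(q_j/p)$, both $p\min(\xi^2,1)$ and $|q_j-p-p\bar\xi|$ are at most $C(\sqrt{q_j}-\sqrt p)^2$. Hence Lemma 7 applies, with $c=c_j+o(1)$.

Suppose instead that $\alpha=1$, $\mathcal X$ is countable, and $W$ has finite support $\mathcal A$. Let $G$ be the event that all empirical frequencies on $\mathcal A$ are within $L/\sqrt n$ of their values under $p$. Then $P_0(G^c)\le L^{-2}$. If $|q_j(a)-p(a)|>2L/\sqrt n$ for some $a\in\mathcal A$, then
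$$P_0(A_j\cap G)\le w_jq_j^n(G)\le w_jL^{-2}.$$
Discard these $j$. The coupling changes only symbols in $\mathcal A$. By Lemma 7 it changes the count of $a$ by $\sqrt n\,p(a)W(a)\cdot y+O(n^{3/8})$, with probability tending to one. Also $\log(q_j/p)(a)=q_j(a)/p(a)-1+O(1/n)$.

In both cases, uniformly over the remaining $j$, the vectors $c_j$ are bounded and $\mathrm E_{q_j}WW^\top\to I$. With probability tending to one, simultaneously for these $j$,
$$\log(q_j/p)(X^y)=\log(q_j/p)(X)+c_j\cdot y+o(1).\tag{18}$$
Here $X\sim P_0$ and $X^y\sim P_y$ are the coupled strings. With $Z=Z(X)$, define
$$b_j=\alpha\log w_j+\log(q_j/p)(X)-c_j\cdot Z+|c_j|^2/2.$$
A second order expansion gives, uniformly in $j$,
$$\mathrm E\,e^{b_j}\le w_j^\alpha e^{|c_j|^2/2}\Big(\int q_je^{-c_j\cdot W/\sqrt n}\Big)^n=(1+o(1))w_j^\alpha.$$

Fix $\delta>0$. By (18), outside an event of vanishing probability, $X^y\in A_j$ implies
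$$|Z+y-c_j|^2\le2(b_j+\delta).$$
Consider the random balls with centers $(c_j-Z)/\sqrt\alpha$ and squared radii $2(b_j+\delta)/\alpha$, omitting those for which this is negative. They miss $y/\sqrt\alpha$ with probability at most $u_n(y)+o(1)$. By Jensen's inequality, their expected cost is at most $(e^{\delta/\alpha}+o(1))\sum_jw_j$. Take expectations in Lemma 6 for the cube $D_{T/\sqrt\alpha}$, use (5), and let $\delta\to0$. This gives (11).

*Part II ($\alpha=1$, $\kappa=\beta_K$).* Let $G_n$ be the event that $|Z|\le L$ and $n^{-1}\sum_iW(X_i)W(X_i)^\top$ is within $n^{-1/4}$ of $I$. By (10), its complement has uniformly small $P_y$-probability on $D_T$. On $G_n$, uniformly for bounded $y$,
$$dP_y/dP_0=\exp(y\cdot Z-|y|^2/2+o(1)).$$
Hence
$$\int_{D_T}P_y(A_j\cap G_n)\,dy\le(1+o(1))(2\pi)^{K/2}\,\mathrm E_0[e^{|Z|^2/2};A_j\cap G_n].$$
Summing over $j$ proves (11), provided that, uniformly over all choices of $(q_j,w_j)$,
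$$\mathrm E_0[e^{|Z|^2/2};A_j\cap G_n]\le(\beta_K^{-1}+o(1))w_j.\tag{19}$$

To prove (19), take any sequence of pairs $(q,w)$, and pass to subsequences as needed. Restricting $q$ to $\{p>0\}$ and renormalizing only lowers $w$, so assume $q\ll p$. Put
$$\xi=\log(q/p),\qquad\Xi=\log w+\sum_i\xi(X_i),\qquad\psi(u)=e^{-u}\mathbf 1\{u\ge0\}.$$
The left side of (19), divided by $w$, equals
$$I_n=\mathrm E_{q^n}[\psi(\Xi-|Z|^2/2);G_n].$$
If $q^n(G_n)\to0$, then $I_n\to0$. Otherwise Chebyshev's inequality shows that $z_n=\sqrt n\,\mathrm E_qW$ is bounded and $\mathrm E_qWW^\top\to I$.

Let $\xi_1,\xi_2$ be independent copies of $\xi$ under $q$. Esseen's concentration inequality [6] states that
$$\sup_aq^n\{a\le\Xi\le a+1\}\le C\big(n\,\mathrm E\min((\xi_1-\xi_2)^2,1)\big)^{-1/2}.$$
If the right side tends to zero, so does $I_n$. Otherwise, by symmetrization, $\xi$ minus its median satisfies the hypothesis of Lemma 7 under $\pi=q$.

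Apply that lemma with $W-\mathrm E_qW$, and call the perturbed laws $Q_y$. Put $Z'=Z-z_n$ and $\Xi'=\Xi-z_n\cdot Z'-|z_n|^2/2$, so that
$$\Xi-|Z|^2/2=\Xi'-|Z'|^2/2.$$
Up to $o_P(1)$, the coupling sends $(\Xi',Z')$ to $(\Xi'+c\cdot y,\,Z'+y)$, for a bounded deterministic sequence $c$.

Fix $\delta>0$. For large $L'$ and $n$, on $G_n$,
$$e^{|Z'|^2/2}\le e^\delta(2\pi)^{-K/2}\int_{|y|\le L'}\frac{dQ_y}{dq^n}\,dy.$$
Therefore
$$I_n\le\frac{e^\delta}{(2\pi)^{K/2}}\int_{|y|\le L'}\mathrm E_{Q_y}\big[e^{-\Xi'};\ \Xi'\ge|Z'|^2/2\big]\,dy.$$
The variable in this expectation lies in $[0,1]$, so the exceptional event of the coupling contributes $o(1)$. Put $a=\Xi'+\delta-c\cdot Z'$ and substitute $z=Z'+y$. This gives
$$I_n\le\frac{e^{3\delta}}{(2\pi)^{K/2}}\,\mathrm E_{q^n}\int_{\mathbb R^K}e^{-(a+c\cdot z)}\mathbf 1\{a+c\cdot z\ge|z|^2/2\}\,dz+o(1).$$
For fixed $a$, the integral divided by $(2\pi)^{K/2}$ is $\mathrm E\,\psi(a+|c|^2/2-|N-c|^2/2)$, where $N$ is standard normal in $\mathbb R^K$. The noncentral chi-square variable $|N-c|^2$ is distributed as $|N|^2$ plus an independent variable. So this expectation is at most
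$$\sup_u\mathrm E\,\psi(u-|N|^2/2)=\sup_{u\ge0}\frac{e^{-u}u^{K/2}}{\Gamma(K/2+1)}=\beta_K^{-1}.$$
Letting $\delta\to0$ proves (19). ∎

## VI. Application to Mixture Families

Let $p_\theta=\sum_{i=0}^K\theta_i\varphi_i$, where the known densities $\varphi_i$ are linearly independent in $L^1(\mu)$. In [13] the weights are bounded away from zero. Theorem 1 applies to that case and also to the whole simplex, which we consider here.

Write $\theta_i=u_i^2/|u|^2$, with $u$ in the simplex. Then
$$\sqrt{p_\theta}=\Big(\sum_iu_i^2\varphi_i\Big)^{1/2}\Big/|u|$$
is Lipschitz in $u$ with constant $C(\sum_i\varphi_i)^{1/2}\in L^2(\mu)$. So Assumption 1 holds. Linear independence gives Assumption 2, and $V$ is invariant under the reparametrization.

Let $R_n^{\rm in}(\alpha)$ be the minimax regret when every codeword must belong to $\mathcal M$. Let
$$V_0=\pi^{(K+1)/2}\big/\,\Gamma\big((K+1)/2\big)$$
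be the value of $V$ for the multinomial family on $\{0,\dots,K\}$.

**Theorem 2.** *For the mixture family on the whole simplex, $R_n(\alpha)$ is given by Theorem 1. Suppose further that, for every $i$,*
$$\inf_{x:\varphi_i(x)>0}\ \sum_{k\ne i}\varphi_k(x)/\varphi_i(x)=0.\tag{20}$$
*Then, for every $\alpha\ge1$,*
$$R_n^{\rm in}(\alpha)=\alpha\Big(\frac K2\log\frac n{2\pi\alpha}+\log V_0+\log\gamma_K\Big)+o(1).\tag{21}$$

*Proof.* Apply Proposition 2 to the multinomial family and normalize the cover. We obtain points $\theta^{(j)}$ and lengths $L_j$ such that, for every point $Q$ of the simplex,
$$\min_j\{nD(Q\|\theta^{(j)})+\alpha L_j\}$$
is at most the right side of (21). Here $D$ is the Kullback–Leibler divergence.

Let $\hat\theta$ maximize the mixture likelihood, and put $r_{ik}=\hat\theta_i\varphi_i(x_k)/p_{\hat\theta}(x_k)$. The likelihood equations give $\sum_kr_{ik}=n\hat\theta_i$. The usual Jensen step of the EM algorithm gives
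$$\log\frac{p_\theta(x^n)}{p_{\hat\theta}(x^n)}\ge\sum_k\sum_{i:\hat\theta_i>0}r_{ik}\log\frac{\theta_i}{\hat\theta_i}=-nD(\hat\theta\|\theta).$$
Taking $Q=\hat\theta$ proves the upper bound.

Conversely, take a code inside $\mathcal M$ with worst case regret less than $R$. Only the finitely many codewords with $\alpha L_j\le R$ are needed. Given labels $i_1,\dots,i_n$, condition (20) provides strings along which
$$p_\theta(x^n)\Big/\prod_k\varphi_{i_k}(x_k)\longrightarrow\prod_k\theta_{i_k},$$
uniformly in $\theta$. So the same points and lengths have regret at most $R$ for the multinomial family. Part 2 of Theorem 1 gives the lower bound. ∎

Condition (20) holds for Gaussian components with a common covariance and affinely independent means. Hiding the component label reduces the Fisher information, so $V<V_0$ unless the components are mutually singular. Moreover, $V\to0$ as the Gaussian means approach each other. Thus leaving the family saves at least $\alpha\log(V_0/V)+o(1)$, which can be arbitrarily large. An enlargement of the model, as proposed in [13], is necessary for these families.

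## VII. Concluding Remarks

We have determined the minimax regret of two part codes up to $o(1)$ for continuous data, for discrete data, and for arbitrary data when $\alpha>1$. For continuous data and $K\ge2$, the optimal constant jumps at $\alpha=1$. The codes attaining $\beta_K$ have very large codebooks of densities with small supports. They settle the coding problem but are not meant as estimators.

Some questions remain. For $\alpha=1$ and data with both atoms and a continuous part, we prove only the two bounds in Theorem 1. For $K\ge2$, the constant $\gamma_K$ is characterized by (5) but not evaluated. Finally, [13] gives an explicit remainder under its higher order assumptions, which we do not claim imply Assumption 1. Our remainder is $o(1)$ without a rate.
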